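# Off-Shell Closure Determines the Hamiltonian Constraint: U(1)³ Gravity in the Flux Representation

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether anomaly freedom can fix the quantization ambiguities of a loop-quantized Hamiltonian constraint. We study the U(1)³ model of Euclidean gravity in 2+1 and 3+1 dimensions, in the flux representation built on the BF vacuum. The habitat and the right-hand side of the Dirac algebra are fixed in advance. The Hamiltonian constraint is allowed to be any local regularization with a smooth continuum limit, with arbitrary state-dependent choices and no condition on its classical limit. For every density weight other than 1/2, exactly one continuum operator, up to sign, preserves the habitat and satisfies the Dirac algebra off shell. We construct it with a state-independent regulator and show that it is covariant under the natural action of diffeomorphisms. In 2+1 dimensions uniqueness fails at weight 1/2, so the exception is necessary.

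## 1 Introduction

The Hamiltonian constraint of Loop Quantum Gravity (LQG) depends on infinitely many regularization choices. A main reason for demanding off-shell closure of the constraint algebra is the hope that it will eliminate them.

Henderson, Laddha and Tomlin [1] took up this programme in the 2+1 dimensional version of Smolin's weak coupling model [2]. They found a regularization and a habitat for which the limit of the regulated commutator equals a quantization of the Poisson bracket. The programme has since advanced in several steps.

- Diffeomorphism covariance was obtained in [3], using a modified representation of the diffeomorphism group.
- The 3+1 dimensional model was treated in [4, 5].
- Varadarajan constructed products of constraints in that model [6], and an anomaly-free commutator in Euclidean SU(2) gravity [7]. In both papers the regulator is tied to a metric that labels the habitat state.
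- Thiemann [8] represented the U(1)³ algebra exactly on states labelled by smooth non-degenerate electric fields instead of graphs.

These are existence results. Commenting on the habitat constructions, Thiemann asks how many anomaly-free choices there are and how much ambiguity remains [9]. Uniqueness theorems are known classically [10, 11] and in loop quantum cosmology [12], and the representation ambiguity of the curvature has been analysed in 2+1 gravity [13]. We know of no theorem in which off-shell closure with structure functions determines a loop-quantized constraint.

We prove such a theorem here (Theorem 2). It covers the model of [1] and its 3+1 dimensional version, which has local degrees of freedom.

Our kinematics differs from that of [1]. We use the flux representation of Dittrich and Geiller [14], in the abelian continuum form given by Drobiński and Lewandowski [15]. In 2+1 dimensions this amounts to taking holonomies of the triad, as in [16]. We claim no uniqueness in the Ashtekar–Lewandowski representation or for SU(2).

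## 2 Motivation and Outline of the Paper

### 2.1 The issue

In [1], three objects are adjusted to one another: the regulated Hamiltonian, the habitat, and the operator on the right-hand side of the commutator. With this much freedom, closure says little about any one of them. To use closure as a selection principle, we must fix the last two first.

The obvious candidate for a fixed habitat is the space of vertex-smooth states of Lewandowski and Marolf [17]. The standard constraints commute on it [17, 18]. Appendix A shows that changing the density weight or the regulator does not help. In the Ashtekar–Lewandowski representation, a vertex displacement with a structure function built from fluxes preserves vertex smoothness only if it vanishes.

The obstruction arises because the structure function there is read off from edge tangents. In the flux representation it is instead a multiplication operator, and the obstruction is absent.

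### 2.2 Our goal

We fix a habitat $\mathcal V$ without reference to any Hamiltonian. On it, $D'[\xi]$ generates the natural action of diffeomorphisms, and $D'[\omega]$ is the same generator with the classical structure function $Q^{ab}$ as an operator-valued coefficient. We then seek **all** continuum operators $H'[N]:\mathcal V\to\mathcal V$ that complete the algebra

$$[D'[\xi],D'[\eta]]=-iD'[[\xi,\eta]],\tag{2.1a}$$

$$[D'[\xi],H'[N]]=-iH'[\mathcal L_\xi N],\tag{2.1b}$$

$$[H'[N],H'[M]]=iD'[\omega],\qquad \omega^a=Q^{ab}(N\partial_bM-M\partial_bN).\tag{2.1c}$$

We set $\hbar=1$. A prime denotes the dual action. It reverses products, so each commutator is $-i$ times the Poisson bracket.

### 2.3 Outline

Sections 3–5 describe the classical theory, the kinematics and the habitat. Section 6 defines the class of regularizations and gives one member of it. Section 7 shows that this member satisfies (2.1). The mechanism there is Thiemann's [8]: constraints linear in the connection act as vector fields on non-degenerate electric fields.

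Section 8 contains the main result, proved in three steps:

1. Invariance of the habitat forces any local regularization to converge to a vector field.
2. The Jacobi identity fixes its direction.
3. Relation (2.1c) fixes its length.

Recovering the constraint from its algebra is the idea of Hojman, Kuchař and Teitelboim [10]. Section 9 discusses physical states in 2+1 dimensions.

## 3 Classical Theory

### 3.1 Constraints

Let $\Sigma$ be a closed, connected, oriented manifold of dimension $d=2$ or $3$. The phase space consists of three one-forms $A^i$, with curvatures $F^i=dA^i$, and three conjugate $(d-1)$-forms $E^i$. Contractions of the internal index $i$ are left implicit.

The Gauss constraint is $dE=0$. Let $\mathcal E$ be the vector space of its smooth solutions. We need the open subset $\mathcal E_+$ of non-degenerate fields, and an $\mathbb R^3$-valued $(d-2)$-form $n$.

- For $d=2$, non-degeneracy means that $E=e_a\,dx^a$ has rank two. We let $n$ be the unit vector along $e_1\times e_2$.
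- For $d=3$, it means that $E^i=\frac12\epsilon^{ijk}e^j\wedge e^k$ for a positively oriented coframe $e$. We set $n^i=e^i$.

In both cases $q_{ab}=e^i_ae^i_b$, and the map $(f,\xi)\mapsto fn+\iota_\xi E$ is pointwise injective. We assume $\mathcal E_+\neq\emptyset$. This holds for every surface, by immersing it in $\mathbb R^3$, and for $T^3$ and $S^3$.

For an $\mathbb R^3$-valued $(d-2)$-form $\sigma$, which may depend on $E$, put $C[\sigma]=-\int\sigma\wedge F$. Let the lapse have density weight $-k$, and define

$$\rho=(\sqrt q)^k,\qquad Q^{ab}=\rho^2q^{ab}.$$

The diffeomorphism and Hamiltonian constraints are

$$D[\xi]=C[\iota_\xi E],\qquad H[N]=C[N\rho n].\tag{3.1}$$

The Hamiltonian has density weight $1+k$. Up to an overall sign, the constraint of [1] is the case $d=2$, $k=\frac12$, and that of [4, 6] is the case $d=3$, $k=\frac13$.

### 3.2 A classical computation

On functions of $E$, the constraint $C[\sigma]$ generates the vector field

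$$X[\sigma]f(E)=\frac{d}{dt}\Big|_{t=0}f\big(E+t\,d\sigma(E)\big).$$

We extend $X[\sigma]$ linearly to complex $\sigma$. The bracket of two such fields is

$$[X[\sigma],X[\tau]]=X[[\sigma,\tau]],\qquad[\sigma,\tau]:=X[\sigma]\tau-X[\tau]\sigma ,\tag{3.2}$$

and $\{C[\sigma],C[\tau]\}=-C[[\sigma,\tau]]$.

Write $X^0_N=X[N\rho n]$ and $Y_\xi=X[\iota_\xi E]$. Since $E$ is closed, $Y_\xi E=\mathcal L_\xi E$.

**Lemma 1.** The variation $X^0_Nq_{ab}$ contains no derivative of $N$, and

$$X^0_N(\rho n)=-\iota_{Q\,dN}E+Nr,\tag{3.3}$$

where $r$ does not depend on $N$. Moreover,

$$[Y_\xi,Y_\eta]=-Y_{[\xi,\eta]},\qquad[Y_\xi,X^0_N]=-X^0_{\mathcal L_\xi N},\qquad[X^0_N,X^0_M]=Y_\omega .\tag{3.4}$$

**Proof.** Put $\lambda=N\rho$.

For $d=2$, the variation $\delta e=d(\lambda n)$ gives $\delta q_{ab}=2\lambda\,\partial_{(a}n\cdot e_{b)}$ and $\delta n=-\iota_{\nabla\lambda}E$.

For $d=3$, we have $\delta E^i=d\lambda\wedge e^i+\lambda\,de^i$. The first term is produced by $\delta e^i=-\iota_{\nabla\lambda}E^i=-\epsilon^{ijk}(\nabla\lambda)^je^k$. This is a rotation of the coframe, so it leaves $q$ fixed. The second term is proportional to $\lambda$.

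The first two assertions follow in both dimensions. Inserting (3.3) in (3.2) gives the last bracket.

Next, $Y_\xi(N\rho n)=N\mathcal L_\xi(\rho n)$, while $X^0_N(\iota_\xi E)=\iota_\xi d(N\rho n)$ equals $\mathcal L_\xi(N\rho n)$ up to an exact form. This gives the second bracket. The first follows from $Y_\xi Y_\eta E=\mathcal L_\eta\mathcal L_\xi E$. ∎

## 4 Quantum Kinematics

A *chain* is a finite sum $c=\sum_Im_IS_I$ of smooth cubes $S_I:[0,1]^{d-1}\to\Sigma$ with charges $m_I\in\mathbb Z^3$. It defines the exponentiated flux

$$w_c(E)=\exp\Big(i\int_cE\Big).$$

We identify chains that give the same function on $\mathcal E$, which imposes the Gauss constraint. Let $\mathrm{Cyl}$ be the span of the $w_c$. The Hilbert space $\mathcal H_{\rm kin}$ is its completion with the $w_c$ orthonormal. This is the flux representation of [15], with integer labels and smooth cells.

The boundary $\partial c$ is a well-defined current, whose support we denote by $|\partial c|$. For $d=2$, $c$ is a charge network with open ends and $\partial c$ is the set of its charged vertices. For $d=3$, $\partial c$ is a closed charge network.

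Exponentiated fluxes act by multiplication. For $\sigma$ independent of $E$, the smeared curvature is diagonal:

$$\hat C[\sigma]w_c=-iX[\sigma]w_c=\Big(\int_{\partial c}\sigma\Big)w_c .\tag{4.1}$$

Thus the state $w_c$ is flat away from $|\partial c|$. Orientation-preserving diffeomorphisms act unitarily by $U(\varphi)w_c=w_{\varphi\circ c}$.

The field $E(x)$ itself is not an operator, so the constraints (3.1) must be regularized.

## 5 The Habitat

Let $E_t$ be a smooth family in $\mathcal E_+$, with $t$ near $0\in\mathbb R^m$, and let $a$ be a multi-index. Define an element of the algebraic dual $\mathrm{Cyl}^*$ by

$$\Psi(w_c)=\partial_t^a\,w_c(E_t)\big|_{t=0}.\tag{5.1}$$

The habitat $\mathcal V$ is the span of all such functionals. We write $\Psi_E$ for evaluation at a single field $E$.

The space $\mathcal V$ involves no background structure and is preserved by $U(\varphi)'$. For $d=2$ and $E=dZ$, with $Z:\Sigma\to\mathbb R^3$ an immersion,

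$$\Psi_E(w_c)=\exp\Big(i\sum_{v\in\partial c}m_v\cdot Z(v)\Big).$$

This state is vertex-smooth in the sense of [17].

## 6 Definition of $\hat H[N]$

### 6.1 Local regularizations

Every linear operator on $\mathrm{Cyl}$ can be written in the form

$$\hat H_\delta[N]\,w_c=K_\delta(N,c)\,w_c,\qquad K_\delta(N,c)=\sum_p z_p\,w_{b_p},\tag{6.1}$$

with finitely many complex numbers $z_p$ and chains $b_p$. We call a family (6.1) a *local regularization* if it has the following properties.

- **(L1)** $K_\delta(N,c)$ is linear in $N$, and vanishes when $N$ vanishes on $|\partial c|$.
- **(L2)** The $b_p$ lie within a distance of $|\partial c|$ that tends to zero with $\delta$.
- **(L3)** If $|\partial c|$ and $|\partial c'|$ are disjoint, then $K_\delta(N,c+c')=K_\delta(N,c)+K_\delta(N,c')$ for small $\delta$.

These conditions express the usual locality of LQG constraints. The operator acts where the state is excited, changes the state only nearby, and treats separated pieces independently.

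Nothing else is restricted. The number, shapes and charges of the $b_p$, and the coefficients $z_p$, may depend in any way on $c$, on $\delta$ and on background structures. In particular, non-linear dependence on the charges of $c$ is allowed, as is any rate of divergence of the $z_p$.

### 6.2 The continuum limit

We say that a local regularization has a *smooth continuum limit* if the following holds.

- **(C)** For each $N$, $c$ and smooth family $E_t$ in $\mathcal E_+$, the function $K_\delta(N,c)(E_t)$ converges locally uniformly in $t$, with all $t$-derivatives, as $\delta\to0$. The limit $\Phi(N,c;E_t)$ is jointly smooth in $t$ and in any parameters on which the cubes of $c$ depend smoothly.

The continuum operator $H'[N]:\mathcal V\to\mathrm{Cyl}^*$ is then defined by a pointwise limit, as in [1]. On the state (5.1),

$$(H'[N]\Psi)(w_c):=\lim_{\delta\to0}\Psi(\hat H_\delta[N]w_c)=\partial_t^a\big[\Phi(N,c;E_t)\,w_c(E_t)\big]_{t=0}.\tag{6.2}$$

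The middle expression shows that the result does not depend on how $\Psi$ is presented.

### 6.3 An explicit regularization

In a chart, each of the forms $N\rho n$, $\iota_\xi E$ and $\iota_\omega E$ can be written as

$$\sigma=f_A(x)\,g^A_J(E(x))\,dx^J .$$

Here $f_A$ stands for $N$, $\xi^a$ or $N\partial_bM-M\partial_bN$ respectively. The $\mathbb R^3$-valued functions $g^A_J$ are smooth on the open set $\Omega\subset\mathbb R^{3d}$ of non-degenerate values of $E$.

Make the following choices.

1. Fix a finite atlas and a partition of unity $\chi_p$ of mesh $\delta$, each member supported in one chart. Pick points $x_p\in\operatorname{supp}\chi_p$.
2. Let $S_{p,a}$ be the coordinate $(d-1)$-cube of side $\delta$ at $x_p$ transverse to the direction $a$. Set
$$(\hat E_p)^a_i=\delta^{1-d}\sin\int_{S_{p,a}}E^i .$$
3. Choose polynomials $g^A_{J,\delta}$ that converge to $g^A_J$, with all derivatives, on compact subsets of $\Omega$.

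Now define

$$\hat C_\delta[\sigma]=\sum_p g^A_{J,\delta}(\hat E_p)\cdot\hat C[\chi_pf_A\,dx^J],\tag{6.3}$$

where the dot contracts the internal index of $g$ with that of the curvature (4.1). This is a finite sum of products of exponentiated fluxes and curvatures. It does not depend on the state on which it acts.

**Lemma 2.** The operators (6.3) satisfy (L1)–(L3), with $f$ in the role of $N$. They also satisfy (C), with

$$\Phi=\int_{\partial c}\sigma(E).$$

**Proof.** By (4.1),

$$K_\delta=\sum_pg^A_{J,\delta}(\hat E_p)\cdot\int_{\partial c}\chi_pf_A\,dx^J .$$

This is additive in $c$ and involves $f$ only on $|\partial c|$. Only those $p$ for which $\operatorname{supp}\chi_p$ meets $|\partial c|$ contribute. Hence (L1)–(L3) hold.

Let $t$ range over a compact set. Then $\hat E_p(E_t)-E_t(x)=O(\delta)$, with all $t$-derivatives, uniformly in $p$ and in $x\in\operatorname{supp}\chi_p$. For small $\delta$ these values stay in a compact subset of $\Omega$. It follows that $g_\delta(\hat E_p(E_t))-g(E_t(x))\to0$ in the same sense.

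Since $\sum_p\chi_p=1$ and $\partial c$ has finite mass, $K_\delta$ converges to $\int_{\partial c}\sigma(E_t)$. This limit is jointly smooth. ∎

None of the three choices survives in the limit. We denote the resulting operators by $H_0'[N]$, $D'[\xi]$ and $D'[\omega]$.

The last two are defined without reference to a Hamiltonian. If $\varphi_s$ is the flow of $\xi$, then

$$D'[\xi]=-i\,\partial_sU(\varphi_s)'\big|_{s=0},\qquad D'[\omega]\Psi_E=D'[\xi]\Psi_E\ \text{ with }\xi=\omega(E).$$

So the right-hand side of (2.1c) is a true infinitesimal diffeomorphism, with the classical shift.

## 7 Commutator of Two Hamiltonian Constraints

Let $\sigma(E)$ be a complex form that is smooth along smooth families in $\mathcal E_+$. We write $C'[\sigma]$ for an operator on $\mathcal V$ given by (6.2) with $\Phi=\int_{\partial c}\sigma(E)$. Equivalently,

$$(C'[\sigma]\Psi)(w_c)=-i\,\partial_t^a(X[\sigma]w_c)(E_t)\big|_{t=0}.\tag{7.1}$$

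**Lemma 3.** Such operators preserve $\mathcal V$ and satisfy

$$[C'[\sigma],C'[\tau]]=iC'[[\sigma,\tau]].$$

Furthermore, $C'[\sigma]=0$ if and only if $d\sigma(E)=0$ for all $E\in\mathcal E_+$.

**Proof.** By linearity it suffices to treat real forms in the first two assertions.

The right-hand side of (7.1) is $-i\,\partial_s\partial_t^aw_c(E_t+s\,d\sigma(E_t))$ at $s=t=0$. This is again of the form (5.1).

Applying (7.1) to this two-parameter family gives

$$(C'[\tau]C'[\sigma]\Psi)(w_c)=-\partial_t^a(X[\sigma]X[\tau]w_c)(E_t)\big|_{t=0}.$$

Antisymmetrizing and using (3.2) gives the commutator.

Finally, $C'[\sigma]\Psi_E=0$ means that $\int_cd\sigma(E)=0$ for every $c$, which is equivalent to $d\sigma(E)=0$. The converse is clear from (7.1). ∎

**Theorem 1.** For $d=2,3$ and every real $k$, the operators $H_0'[N]$ and $D'[\xi]$ preserve $\mathcal V$ and satisfy (2.1). They are covariant:

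$$U(\varphi)'H_0'[N]=H_0'[\varphi^*N]\,U(\varphi)' .$$

The commutator (2.1c) is not zero.

**Proof.** Lemmas 1–3 give invariance and (2.1). Covariance follows from $U(\varphi)'\Psi_E=\Psi_{\varphi^*E}$ and $(\rho n)(\varphi^*E)=\varphi^*(\rho n(E))$, differentiated along families.

Choose $N$ and $M$ supported in a small ball, with $\omega(E)\neq0$. A Killing field that vanishes on an open set is zero, so $\mathcal L_{\omega(E)}E\ne0$. Hence $D'[\omega]\Psi_E\ne0$. ∎

Lemma 3 applies equally to iterated commutators, so these also reproduce the Poisson brackets.

## 8 Uniqueness

Throughout this section, $\hat H_\delta[N]$ is an **arbitrary** local regularization with a smooth continuum limit. We assume that $H'[N]$ preserves $\mathcal V$.

We fix a positive reference density of weight $-k$ and regard lapses as functions relative to it. This gives a meaning to $dN$ and to the lapse $N=1$. The vector field $\omega$ does not depend on the choice.

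### 8.1 The continuum limit is a vector field

**Lemma 4.** There is a $\mathbb C^3$-valued $(d-2)$-form $\nu(E)$, smooth along smooth families, such that $H'[N]=C'[N\nu]$.

**Proof.** Fix $N$ and $E$, and write $\Phi(c)=\Phi(N,c;E)$. Since $H'[N]\Psi_E\in\mathcal V$, there are finitely many families $E_t^j$ and constants $\kappa_j$ with

$$\Phi(c)=\sum_j\kappa_j\,\partial_t^{a_j}\exp\Big(i\int_c(E^j_t-E)\Big)\Big|_{t=0}.\tag{8.1}$$

*Step 1: $\Phi$ is additive.* Take a finite-dimensional family of diffeomorphisms $\varphi_s$ with $\varphi_0=\mathrm{id}$, such that $s\mapsto\varphi_s(x)$ is a submersion near $s=0$ for every $x$.

The faces of our cubes have dimension $d-2$, and $2(d-2)<d$. By Sard's theorem, the faces of $\varphi_sc'$ miss those of $c$ for almost all small $s$. For those $s$, (L3) gives

$$\Phi(c+\varphi_sc')=\Phi(c)+\Phi(\varphi_sc').$$

By (8.1) both sides are continuous in $s$. Hence $\Phi(c+c')=\Phi(c)+\Phi(c')$ for all chains, and in particular $\Phi(0)=0$.

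*Step 2: $\Phi$ is the integral of a form.* Let $\|c\|=\sum_I|m_I|\operatorname{vol}(S_I)$ in an auxiliary metric. Expanding (8.1) for $\|c\|\le1$ gives

$$\Phi(c)=\int_cu_N+O(\|c\|^2),\qquad u_N=i\sum_j\kappa_j\,\partial_t^{a_j}(E^j_t-E)\big|_{t=0}.$$

The form $u_N$ is smooth and closed.

Now cut each cube of an arbitrary chain into $L$ congruent subcubes. Each piece has size $O(1/L)$, so additivity gives $\Phi(c)=\int_cu_N+O(1/L)$. Letting $L\to\infty$, we obtain $\Phi(c)=\int_cu_N$ exactly.

This identity determines $u_N$, so $u_N$ is linear in $N$. Its components at $x$ are obtained by differentiating $\Phi$ with respect to the side lengths of a coordinate cube at $x$. By (C), they are smooth along families.

*Step 3: dependence on the lapse.* Put $R(N)=u_N-Nu_1$. Let $c$ lie in a regular level set $N=\lambda$. By (L1),

$$\int_cR(N)=\Phi(N-\lambda,c;E)=0.$$

So $R(N)$ pulls back to zero on every regular level set, which means that $dN\wedge R(N)=0$ everywhere. Polarizing,

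$$dN\wedge R(M)+dM\wedge R(N)=0 .$$

If $dN(x)=0$, this forces $R(N)(x)=0$. Thus $R(N)(x)$ is a linear function of $dN(x)$.

Viewed as a vector density, it has the form $R^a=p^{ab}\partial_bN$. The condition $dN\wedge R(N)=0$ makes $p^{ab}$ antisymmetric. Equivalently, $R(N)=dN\wedge\nu$ for a unique smooth $(d-2)$-form $\nu$.

Finally, $du_N=0$ gives $dN\wedge(u_1-d\nu)=0$ for all $N$, so $u_1=d\nu$. Therefore $u_N=d(N\nu)$ and $\Phi=\int_{\partial c}N\nu$. ∎

Every non-linear dependence on the charges has now disappeared. The form $\nu$ may still be complex and may depend on derivatives of $E$ of any order.

Put $X_N=X[N\nu]$. By Lemma 3, relations (2.1b) and (2.1c) are equivalent to

$$[Y_\xi,X_N]=-X_{\mathcal L_\xi N},\qquad[X_N,X_M]=Y_{\omega(N,M)} .\tag{8.2}$$

### 8.2 The Jacobi identity fixes its direction

**Lemma 5.** If (8.2) holds and $k\ne-\frac12$, then $\nu=\alpha\rho n$ for a complex function $\alpha(E)$ on $\Sigma$.

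**Proof.** The shift $\omega$ depends on $E$, so the first relation in (8.2) gives, at each $E$,

$$[X_P,Y_\omega]=Y_{X_P\omega}+X_{\mathcal L_\omega P}.\tag{8.3}$$

We take $\omega=\omega(N,M)$ and sum cyclically over $N,M,P$. By the Jacobi identity, the left-hand side sums to zero.

In a chart, $\mathcal L_\omega P=\omega^a\partial_aP-kP\,\partial_a\omega^a$. Since $Q$ is symmetric, the cyclic sum of $\omega^a\partial_aP$ vanishes. Symmetry also gives $\partial_a\omega^a=N\Delta M-M\Delta N$, where $\Delta=\partial_aQ^{ab}\partial_b$. So the cyclic sum of $P\,\partial_a\omega^a$ vanishes too.

We are left with $\mathcal L_\zeta E=0$, where

$$\zeta^a=\sum_{\rm cyc}(X_PQ^{ab})(N\partial_bM-M\partial_bN).\tag{8.4}$$

The real and imaginary parts of $\zeta$ are therefore Killing fields of $q$. If the lapses are supported in a small ball, $\zeta$ vanishes on an open set. Hence $\zeta=0$.

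Now $Q$ is algebraic in $E$, and $X_PE=dP\wedge\nu+P\,d\nu$. Therefore

$$X_PQ^{ab}=P\,r^{ab}+T^{ab|c}\partial_cP,$$

where $T$ is pointwise linear in $\nu$. The term $r^{ab}$ cancels in (8.4). At a point $x$, choose $N=1$, $dN=0$ and $M=P=0$, leaving $dM$ and $dP$ arbitrary. Then $\zeta(x)=0$ gives

$$T^{ab|c}=T^{ac|b}.\tag{8.5}$$

To compute $T$, decompose

$$\nu=\rho\,(\alpha n+\iota_\beta E+S).$$

Here $\alpha$ is a scalar and $\beta$ is a vector. For $d=3$, $S^i=S_{ij}e^j$ with $S_{ij}$ symmetric and trace-free. For $d=2$ there is no $S$. Use coordinates that are orthonormal at $x$, with $e^i_a=\delta^i_a$ if $d=3$. The three terms contribute as follows.

- The $\alpha$ term contributes nothing, by Lemma 1.
- The $\beta$ term contributes the $dP$ part of $\mathcal L_{P\beta}Q$, where $Q$ has density weight $2k$.
- The $S$ term changes $E^a_i$ by $\epsilon^{acd}\partial_cP\,S_{id}$. This variation is trace-free, and $Q^{ab}=(\det E)^{k-1}E^a_iE^b_i$.

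Altogether,

$$T^{ab|c}=-\beta^a\delta^{bc}-\beta^b\delta^{ac}+2k\,\delta^{ab}\beta^c+\epsilon^{acd}S_{bd}+\epsilon^{bcd}S_{ad}.$$

For $d=2$, condition (8.5) reads

$$(1+2k)(\delta^{ab}\beta^c-\delta^{ac}\beta^b)=0,$$

so $\beta=0$. For $d=3$, contracting with $\epsilon_{bcf}$ gives

$$3S_{af}+(1+2k)\,\epsilon_{acf}\beta^c=0 .$$

The symmetric and antisymmetric parts vanish separately, so $S=0$ and $\beta=0$. ∎

### 8.3 The commutator fixes its length

**Lemma 6.** Under the hypotheses of Lemma 5, $\alpha^2=1$.

**Proof.** At each $E$ we have $X_N=X^0_{\alpha N}$. From (3.2) and (3.3),

$$[N\nu,M\nu]=(M\,X_N\alpha-N\,X_M\alpha)\,\rho n+\alpha^2\,\iota_\omega E .$$

By (8.2), this differs from $\iota_\omega E$ by a closed form. The difference equals $N\tau_M-M\tau_N$, where

$$\tau_M=(M\,X_1\alpha-X_M\alpha)\,\rho n+(\alpha^2-1)\,\iota_{Q\,dM}E .$$

The form $\tau_M$ is linear in $M$, and $\tau_1=0$. Setting $N=1$ shows that each $\tau_M$ is closed. For general $N$ we then get

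$$dN\wedge\tau_M=dM\wedge\tau_N .\tag{8.6}$$

Wedging with $dN$ gives $dM\wedge dN\wedge\tau_N=0$ for all $M$. Since $dN\wedge\tau_N$ has degree $d-1$, it vanishes. Polarizing,

$$dN\wedge\tau_M=-dM\wedge\tau_N.$$

Together with (8.6), this gives $dN\wedge\tau_M=0$ for all $N$, and so $\tau_M=0$.

The forms $n$ and $\iota_\xi E$ are pointwise independent. Hence $(\alpha^2-1)\,Q\,dM=0$ for all $M$, and $\alpha^2=1$. ∎

We can now prove the main result.

**Theorem 2.** Let $d=2$ or $3$, and let the density weight $1+k$ be different from $\frac12$. Let $\hat H_\delta[N]$ be any local regularization with a smooth continuum limit $H'[N]$. Then $H'[N]$ preserves $\mathcal V$ and satisfies (2.1b) and (2.1c) if and only if

$$H'[N]=\pm H_0'[N],$$

with one sign for all lapses and all states.

**Proof.** Sufficiency is Theorem 1.

For necessity, Lemmas 4–6 give $H'[N]=C'[\alpha N\rho n]$ with $\alpha=\pm1$ pointwise. By continuity, $\alpha(E)$ is constant on $\Sigma$ and constant along smooth paths in $\mathcal E_+$. It remains to compare different components of $\mathcal E_+$.

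Take $E,\tilde E\in\mathcal E_+$ and a point $x$. Choose a constant matrix $g\in GL^+(3,\mathbb R)$ with $gE(x)=\tilde E(x)$. Since this group is connected, $\alpha(gE)=\alpha(E)$.

In coordinates $y$ centred at $x$, the Poincaré lemma gives $\tilde E-gE=d\theta$ with $\theta=O(|y|^2)$ and $d\theta=O(|y|)$. Let $\chi_\varepsilon$ be a cutoff that equals one near $x$, is supported in $|y|<\varepsilon$, and has $d\chi_\varepsilon=O(1/\varepsilon)$. Then $d(\chi_\varepsilon\theta)=O(\varepsilon)$ uniformly.

For small $\varepsilon$, the segment from $gE$ to $E^\sharp=gE+d(\chi_\varepsilon\theta)$ therefore lies in $\mathcal E_+$. This gives $\alpha(E^\sharp)=\alpha(E)$.

The fields $E^\sharp$ and $\tilde E$ agree near $x$. By (L2), they give the same $\Phi$ for chains near $x$. Hence $\alpha(\tilde E)=\alpha(E^\sharp)=\alpha(E)$. ∎

The remaining sign is the reversal $N\to-N$, which leaves (2.1) unchanged. We did not assume a classical limit, reality, or invariance under internal rotations. All three follow from the algebra.

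### 8.4 Sharpness

Take $d=2$ and any smooth map $f:S^2\to\mathbb R^3$. Lemma 2 applies to $\sigma=N\rho f(n)$. The resulting operator preserves $\mathcal V$ and satisfies (2.1b), by the argument of Lemma 1. So an infinite-dimensional ambiguity is present until (2.1c) is imposed.

The same family shows that the excluded weight is a real exception. Put $h=\iota_{\nabla N}E$, a vector orthogonal to $n$. The $dN$ parts of the variations generated by $X[N\rho f]$ are

$$\delta\rho=k\rho^2(f\cdot h),\qquad\delta n=-\rho\,(f\cdot n)\,h .$$

By (3.2), relation (2.1c) therefore holds whenever

$$(f\cdot n)\,df(h)-k\,(f\cdot h)\,f=h\qquad\text{for all }h\perp n .\tag{8.7}$$

For a constant vector $b$ with $|b|<1$, let

$$f(n)=\frac{n+b}{\sqrt{1+b\cdot n}} .$$

Direct differentiation gives $(f\cdot n)\,df(h)=h-\frac12(f\cdot h)f$. Thus (8.7) holds for $k=-\frac12$. At density weight $\frac12$ there is a three-parameter family of distinct anomaly-free constraints.

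## 9 Physical States in 2+1 Dimensions

The questions of solutions and observables were left open in [1]. For the operator selected by Theorem 2 they have a simple answer on $\mathrm{Cyl}$. Call $\psi\in\mathrm{Cyl}$ a solution if $(O'\Psi)(\psi)=0$ for all $\Psi\in\mathcal V$ and all constraints $O'=H'_0[N],\,D'[\xi]$.

**Proposition 1.** Let $\Sigma$ be a surface of genus $g$. The solutions in $\mathrm{Cyl}$ are exactly the combinations of $w_c$ with $\partial c=0$. Their closure in $\mathcal H_{\rm kin}$ is

$$\ell^2\big(H_1(\Sigma,\mathbb Z^3)\big)\cong L^2\big(U(1)^{6g}\big).$$

**Proof.** Chains with $\partial c=0$ are solutions by (7.1).

Conversely, let $\psi=\sum_ca_cw_c$ be a solution. For $d=2$ and $E\in\mathcal E_+$, every $\mathbb R^3$-valued function $\sigma$ can be written as $N\rho n+\iota_\xi E$. Hence, for every fixed $\sigma$,

$$\sum_ca_c\Big(\int_{\partial c}\sigma\Big)w_c=0\quad\text{on }\mathcal E_+.$$

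The left-hand side is analytic along lines, so it vanishes on all of $\mathcal E$. Distinct characters are linearly independent, so $a_c=0$ unless $\partial c=0$.

Two closed chains give the same $w_c$ exactly when they are homologous. This identifies the closure. ∎

These are precisely the flat states of (4.1). The Dirac observables are $w_\gamma$ for closed $\gamma$, and $\int A\wedge u$ for closed $u$. The latter acts on $w_c$ with eigenvalue $-\int_cu$. Together they form the position and momentum operators on the torus $U(1)^{6g}$.

## 10 Conclusions

In the flux representation, off-shell closure determines the Hamiltonian constraint of the U(1)³ model. Once the habitat and the diffeomorphism generator are fixed, all admissible anomaly-free regularizations have the same continuum limit, up to sign. This holds in 2+1 and 3+1 dimensions, at density weight one and at the higher weights used in [1, 4, 6].

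The selected operator also has properties that the operator of [1] lacks. It preserves its habitat, so (2.1c) is a commutator of continuum operators. It is covariant under the natural action of diffeomorphisms. Its commutator is a true diffeomorphism with the classical structure function.

The theorem has three limits.

1. It concerns the flux representation and the habitat $\mathcal V$, on which we have not defined an inner product. It does not count the anomaly-free constraints of the Ashtekar–Lewandowski representation.
2. Condition (L1) excludes terms that act on flat states, such as a cosmological constant. It also excludes differences of the lapse taken off the excited set, like the extra terms of [1].
3. The argument uses commuting fluxes. For SU(2), the fluxes do not commute and the constraint is quadratic in the connection, so both existence and uniqueness in this representation would need new arguments.

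## Appendix A: Vertex-Smooth Habitats in the Ashtekar–Lewandowski Representation

Here the gauge group is any compact group, and $d\ge2$. A functional $\Psi$ on spin networks is *vertex-smooth* [17] if, for each spin network $s$ with vertices $v_1,\dots,v_r$, there is a smooth function $f_s$ such that

$$\Psi(\varphi\cdot s)=f_s(\varphi v_1,\dots,\varphi v_r)$$

for all $\varphi$ isotopic to the identity.

Operators built from fluxes preserve the graph. On such states, a diffeomorphism constraint with a flux-built structure function acting at the vertices therefore has the form

$$\tilde\Psi(s)=\sum_v\sum_{s'}(N\partial_bM-M\partial_bN)(v)\;Q_v^{ab}(s,s')\,\frac{\partial f_{s'}}{\partial v^a}.\tag{A.1}$$

Here $s'$ runs over finitely many spin networks on the graph of $s$. Each $Q_v(s,s')$ is a symmetric tensor density at $v$, of any weight, assigned covariantly.

**Proposition 2.** If $\tilde\Psi$ is vertex-smooth, then $\tilde\Psi=0$. In particular, (A.1) cannot be a non-zero commutator of operators that preserve a space of vertex-smooth states.

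**Proof.** Fix a vertex $v$ and $g\in SL(d,\mathbb R)$. Choose $\varphi$, isotopic to the identity, that fixes $v$, has derivative $g$ there, and is the identity near the other vertices. Vertex smoothness gives $\tilde\Psi(\varphi\cdot s)=\tilde\Psi(s)$.

In (A.1), the only effect of replacing $s$ by $\varphi\cdot s$ is $Q_v\to gQ_vg^T$. The term belonging to $v$ is therefore a constant function of $g$.

It is also a linear combination of matrix elements of the non-trivial irreducible representation $\mathrm{Sym}^2\mathbb R^d$. Such a combination is constant only if it is zero. ∎
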